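\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\after}{\mathbin{\circ}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\Stat}{\mathit{Stat}}
\newcommand{\instr}{\mathit{instr}}
\newcommand{\EMod}{\mathbf{EMod}}
\newcommand{\Conv}{\mathbf{Conv}}
\newcommand{\Dst}{\mathcal{D}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bigovee}{\mathop{\vcenter{\hbox{\Large$\ovee$}}}\nolimits}

\begin{document}

\title[Mean and Variance in Categorical Logic]{Mean and Variance in
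Categorical Logic: \\ Short Proofs for Effect Modules and Side-Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobs showed that the maps $X\to 1+1$ in an effectus form an effect
module over the scalars $1\to 1+1$. We give a shorter proof, under the
same hypotheses. It rests on one observation: the expectation of a
list of scalars along a test is additive, and this can be seen before
any algebraic law is known. Each law then becomes a computation with
short lists, and each of the two pullback axioms is applied once. The
convex structure of states follows from the same observation.

Jacobs also characterised the side-effect-free instruments on a
$C^*$-algebra, and the coalgebras among them, by means of Tomiyama's
theorem. We replace that theorem by a single inequality, which uses
the variance of the binomial distribution.
\end{abstract}

\maketitle

\section{Introduction}

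Effect algebras were introduced in the 1990s as a logic of unsharp
quantum measurement~\cite{FB}. Two decades later Jacobs~\cite{J} found
that they arise from very little categorical structure: coproducts, a
final object, two families of pullbacks and one jointly monic pair. A
category with this structure is called an \emph{effectus}. This note
concerns the main result of~\cite{J} and its companion in the quantum
case.
\begin{enumerate}
\item The predicates $X\to 1+1$ in an effectus form an effect module
  over the scalars, functorially in $X$ \cite[4.4--4.6]{J}. This is
  Theorem~\ref{thm:main} below.
\item The side-effect-free instruments on a $C^*$-algebra correspond
  to tests of central effects, and the coalgebras among them to tests
  of central projections \cite[8.3--8.5 and Theorem~2]{J}. This is
  Theorem~\ref{thm:sef} below.
\end{enumerate}
Both are proved here in full, without using any result of~\cite{J}.

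A sum of two predicates is witnessed by a map $X\to 1+1+1$, called a
\emph{bound}, following Arbib and Manes~\cite{AM}. The original proof
of~(1) constructs seven different bounds, each of which has to satisfy
three equations. It also applies three pullbacks, one of which must
first be derived from the axioms. The later accounts~\cite{C,CJWW}
first develop sums of arbitrary partial maps, which requires further
derived pullbacks and a generalised form of joint monicity.

Our proof has a single construction of bounds (Lemma~\ref{lem:add}),
and derives no pullbacks. The ingredients of that construction,
cotupling and precomposition, occur in~\cite[4.4(2) and~6.1]{J}, where
they serve to show that an already established effect algebra
structure is preserved. Our point is that they can come first, and
then yield the laws themselves. Working with tests and their
coarse-grainings is a familiar idea, see~\cite{J10,SU,T,F}.

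The proof of~(2) in~\cite{J} invokes Tomiyama's theorem on conditional
expectations~\cite{To}. What is needed is only that a positive map
below the identity is multiplication by a central element. This fact
is classical, see Andersen~\cite{A} and Wils~\cite{W}. The proofs that
we know use pure states, or spectral projections in the bidual, or the
Kadison--Schwarz inequality with multiplicative domains~\cite{K,Ch}.
Ours, in Lemma~\ref{lem:central}, uses only polynomials in one effect.
It combines the three identities in Bernstein's proof of the
Weierstrass theorem~\cite{Be} with the completion of a square that
underlies Schwarz inequalities.

Section~\ref{sec:prelim} fixes the algebraic definitions.
Sections~\ref{sec:tests} and~\ref{sec:main} contain the whole proof of
the main theorem, and Section~\ref{sec:states} adds the corresponding
result for states. Section~\ref{sec:sef}, on $C^*$-algebras, can be
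read independently.

\section{Preliminaries on effect algebras and their modules}
\label{sec:prelim}

An equation between partial sums includes the claim that both sides
are defined.

\begin{defi}\label{def:ea}
An \emph{effect algebra} is a set with an element $0$, a partial
binary operation $\ovee$ and a total unary operation $(-)^\perp$ that
satisfy the following laws, where $1=0^\perp$.
\begin{itemize}
\item \emph{Zero:} $0\ovee x=x$.
\item \emph{Commutativity:} if $x\ovee y$ is defined, it equals
  $y\ovee x$.
\item \emph{Orthocomplement:} $x\ovee y=1$ if and only if $y=x^\perp$.
\item \emph{Associativity:} if $(x\ovee y)\ovee z$ is defined, it
  equals $x\ovee(y\ovee z)$.
\item \emph{Zero-one:} if $1\ovee x$ is defined, then $x=0$.
\end{itemize}
\end{defi}

The mirror image of the associativity law follows by commutativity.

An \emph{effect monoid} is an effect algebra $M$ with an associative
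multiplication that has unit $1$ and preserves $0$ and defined sums in
each argument. An \emph{effect module} over $M$ is an effect algebra
$E$ with a map $\bullet\colon M\times E\to E$ that preserves $0$ and
defined sums in each argument, and satisfies $1\bullet x=x$ and
$r\bullet(s\bullet x)=(r\cdot s)\bullet x$. Maps preserving $1$,
defined sums and $\bullet$ make these modules into a category
$\EMod_M$.

\section{Predicates, tests, and expectations}\label{sec:tests}

We write $\kappa_i$ for coprojections, $[-,\ldots,-]$ for cotuples,
$\bang$ for maps to the final object $1$, and $n$ for the $n$-fold
coproduct $1+\cdots+1$. We identify $n+m$ with the coproduct of $n$
and $m$. The hypotheses are those of~\cite[Assumption~1]{J}.

\begin{assumption}\label{ass}
The category $\B$ is an effectus. That is, it has finite coproducts
and a final object, all squares of the shapes
\[
\vcenter{\xymatrix{
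A+C\ar[r]^{\id+f}\ar[d]_{g+\id}\ar@{}[dr]|{\textstyle\text{(E)}}
   & A+D\ar[d]^{g+\id}\\
B+C\ar[r]_{\id+f} & B+D}}
\qquad\qquad
\vcenter{\xymatrix{
A\ar@{=}[r]\ar[d]_{\kappa_1}\ar@{}[dr]|{\textstyle\text{(K)}}
   & A\ar[d]^{\kappa_1}\\
A+C\ar[r]_{\id+f} & A+D}}
\]
are pullbacks, and the maps
$[\kappa_1,\kappa_2,\kappa_2],\,[\kappa_2,\kappa_1,\kappa_2]\colon 3\to 2$
are jointly monic.
\end{assumption}

An \emph{$n$-test} on $X$ is a map $X\to n$. The $2$-tests are called
\emph{predicates} and form the set $\Pred(X)$. The \emph{scalars} are
the elements of $M=\Pred(1)$. For a predicate $p$ on $X$, a scalar $s$
and a map $f\colon Y\to X$ put
\[
1=\kappa_1\after\bang,\quad
0=\kappa_2\after\bang,\quad
p^\perp=[\kappa_2,\kappa_1]\after p,\quad
s\bullet p=[s,\kappa_2]\after p,\quad
f^*(p)=p\after f.
\]
For scalars we write $s\cdot r$ instead of $s\bullet r$. Note that
$1^\perp=0$, $0^\perp=1$, $s\cdot 1=s$ and $s\cdot 0=0$.

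\begin{defi}
The \emph{expectation} of scalars $r_1,\ldots,r_n$ along a test
$t\colon X\to n$ is the predicate
\[
t\ex{r_1,\ldots,r_n}\;=\;[r_1,\ldots,r_n]\after t .
\]
\end{defi}

In the category of sets and stochastic maps this is the usual mean
$x\mapsto\sum_i r_i\cdot t(x)(i)$. In general the following rules
hold, and we use them without comment. For a predicate $p$ we have
$p=p\ex{1,0}$. By finality, $t\ex{0,\ldots,0}=0$ and
$t\ex{1,\ldots,1}=1$. Since postcomposition distributes over cotuples,
\[
t\ex{r_1,\ldots,r_n}^\perp=t\ex{r_1^\perp,\ldots,r_n^\perp},
\qquad
s\bullet t\ex{r_1,\ldots,r_n}=t\ex{s\cdot r_1,\ldots,s\cdot r_n}.
\]

The sum of predicates from~\cite[4.3]{J} now reads as follows.

\begin{defi}
A \emph{bound} for $p,q\in\Pred(X)$ is a $3$-test $b$ on $X$ with
$b\ex{1,0,0}=p$ and $b\ex{0,1,0}=q$. By joint monicity there is at
most one. If there is one, then $p\ovee q$ is defined and equals
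$b\ex{1,1,0}$.
\end{defi}

For instance, the three coprojections $1\to 3$ are bounds that give
the following sums of scalars:
\begin{equation}\label{eq:bool}
1\ovee 0=1,\qquad 0\ovee 1=1,\qquad 0\ovee 0=0.
\end{equation}

\begin{lem}[Expectation is additive]\label{lem:add}
Let $t$ be an $n$-test, and let $r_i,s_i$ be scalars such that each
$r_i\ovee s_i$ is defined. Then
\[
t\ex{r_1,\ldots,r_n}\ovee t\ex{s_1,\ldots,s_n}
 \;=\;t\ex{r_1\ovee s_1,\ldots,r_n\ovee s_n}.
\]
\end{lem}

\begin{proof}
Let $b_i\colon 1\to 3$ be the bound for $r_i,s_i$, and put
$b=[b_1,\ldots,b_n]\after t$. Then
$b\ex{v}=t\ex{b_1\ex{v},\ldots,b_n\ex{v}}$ for each triple $v$ of
scalars. Take $v=(1,0,0)$, $(0,1,0)$ and $(1,1,0)$.
\end{proof}

\section{The effect module structure on predicates}\label{sec:main}

\begin{theorem}[Jacobs]\label{thm:main}
In an effectus $\B$ the scalars $M$ form an effect monoid, each
$\Pred(X)$ is an effect module over $M$, and each $f^*$ is a map of
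effect modules. Hence $\Pred$ is a functor
$\B\to(\EMod_M)^{\mathrm{op}}$.
\end{theorem}

\begin{proof}
Whenever $p\ovee q$ is assumed to be defined, $b$ denotes its bound.
Sums of expectations along a common test are evaluated by
Lemma~\ref{lem:add}. For the five effect algebra laws the entries are
added by~\eqref{eq:bool}.

\smallskip\noindent\emph{Zero.}
$0\ovee p=p\ex{0,0}\ovee p\ex{1,0}=p\ex{1,0}=p$.

\smallskip\noindent\emph{Commutativity.}
$q\ovee p=b\ex{0,1,0}\ovee b\ex{1,0,0}=b\ex{1,1,0}=p\ovee q$.

\smallskip\noindent\emph{Orthocomplement.}
$p\ovee p^\perp=p\ex{1,0}\ovee p\ex{0,1}=p\ex{1,1}=1$. Conversely, if
$p\ovee q=1$, then $b\ex{0,0,1}=(p\ovee q)^\perp=0$, and so
\[
p^\perp=b\ex{0,1,1}=b\ex{0,0,1}\ovee b\ex{0,1,0}=0\ovee q=q.
\]

\noindent\emph{Associativity.}
Let $c$ be a bound for $p\ovee q$ and $u$. Read $b$ as a map
$X\to 2+1$ and $c$ as a map $X\to 1+2$. The equation
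$b\ex{1,1,0}=c\ex{1,0,0}$ says
$(\bang+\id)\after b=(\id+\bang)\after c$. Pullback~(E), with
$f=g=\bang\colon 2\to 1$, therefore gives a test $t\colon X\to 2+2$
with $b\ex{x,y,z}=t\ex{x,y,z,z}$ and $c\ex{x,y,z}=t\ex{x,x,y,z}$ for
all scalars $x,y,z$. Thus
\[
p=t\ex{1,0,0,0},\qquad q=t\ex{0,1,0,0},\qquad u=t\ex{0,0,1,0},
\]
and both bracketings of $p\ovee q\ovee u$ are defined and equal to
$t\ex{1,1,1,0}$.

\smallskip\noindent\emph{Zero-one.}
A bound $b\colon X\to 1+2$ for $1$ and $q$ satisfies
$(\id+\bang)\after b=\kappa_1\after\bang$. Pullback~(K) gives
$b=\kappa_1\after\bang$, so that $q=b\ex{0,1,0}=0$.

\smallskip\noindent\emph{Scalar multiplication.}
All $\Pred(X)$, including $M$, are now known to be effect algebras.
Since $s\bullet p=p\ex{s,0}$ we have $1\bullet p=p$ and
$0\bullet p=0$, and also $s\bullet 0=s\bullet p\ex{0,0}=0$. Moreover,
\begin{align*}
r\bullet(s\bullet p)&=r\bullet p\ex{s,0}=p\ex{r\cdot s,0}
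   =(r\cdot s)\bullet p,\\
(r\bullet p)\ovee(s\bullet p)&=p\ex{r,0}\ovee p\ex{s,0}
   =p\ex{r\ovee s,0}=(r\ovee s)\bullet p,\\
(s\bullet p)\ovee(s\bullet q)&=b\ex{s,0,0}\ovee b\ex{0,s,0}
   =b\ex{s,s,0}=s\bullet(p\ovee q),
\end{align*}
where the last two lines assume that $r\ovee s$, respectively
$p\ovee q$, is defined. For $X=1$ these laws, together with
$s\cdot 1=s$, say that $M$ is an effect monoid. For general $X$ they
say that $\Pred(X)$ is an effect module over it.

\smallskip\noindent\emph{Substitution.}
We have $f^*(t\ex{r_1,\ldots,r_n})=(t\after f)\ex{r_1,\ldots,r_n}$.
Hence $f^*$ preserves $1$, $\ovee$ and $\bullet$.
\end{proof}

\begin{rem}
Only two squares were used, one of shape~(E) and one of shape~(K),
both built from $\bang\colon 2\to 1$. Only the existence of mediating
maps was needed, not their uniqueness. In particular, uniqueness of
orthocomplements requires no pullback, whereas in~\cite{J} it is the
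step that needs a derived one.
\end{rem}

\section{States and validity}\label{sec:states}

The same notation gives the other half of the state-and-effect
triangle \cite[4.11, 5.2 and~5.5]{J}. The \emph{component} $t_i$ of a
test $t$ is the expectation along $t$ of the list with $1$ in position
$i$ and $0$ elsewhere. Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:mean}
t\ex{r_1,\ldots,r_n}=\bigovee_i\, r_i\bullet t_i,
\qquad\text{and in particular}\qquad \bigovee_i\, t_i=1.
\end{equation}

\begin{lem}\label{lem:tests}
Taking components is a bijection from the $n$-tests on $X$ to the
$n$-tuples of predicates on $X$ with sum $1$.
\end{lem}

\begin{proof}
For $n=0$ this is pullback~(E) with $f=g=\bang\colon 0\to 1$. The case
$n=1$ is trivial, and $n=2$ is the orthocomplement law. For $n\geq 3$,
pullback~(E) identifies tests $t\colon X\to 2+(n-2)$ with pairs of a
$3$-test $b$ and an $(n-1)$-test $c$ such that $b_1\ovee b_2=c_1$. The
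components of $t$ are then $b_1,b_2,c_2,\ldots,c_{n-1}$. By the
definition of $\ovee$, the tests $b$ correspond bijectively to the
pairs $(b_1,b_2)$ whose sum is defined. Now apply induction to $c$.
\end{proof}

Let $\Dst_M(S)$ be the set of finitely supported functions $S\to M$
with sum $1$, written as formal sums $\sum_i\ket{x_i}r_i$. This is a
monad, with unit $x\mapsto\ket{x}1$ and multiplication
\[
\textstyle
\sum_i\big|\sum_j\ket{x_j}s_{ij}\big\rangle r_i
\;\longmapsto\;\sum_j\ket{x_j}\big(\bigovee_i\, s_{ij}\cdot r_i\big).
\]
Its algebras are the \emph{convex sets} over $M$, and form a category
$\Conv_M$ whose maps are called \emph{affine}. Coefficients are placed
on the right, as in~\cite{C}; this matters only if $M$ is not
commutative. A \emph{state} of $X$ is a map $\omega\colon 1\to X$, and
the \emph{validity} of $p\in\Pred(X)$ in $\omega$ is the scalar
$(\omega\models p)=p\after\omega$.

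\begin{prop}\label{prop:states}
The sets $\Stat(X)$ of states, with $\Stat(f)=f\after(-)$, form a
functor $\Stat\colon\B\to\Conv_M$. Validity is affine in the state and
a map of effect modules in the predicate, and
$(f\after\omega\models p)=(\omega\models f^*(p))$.
\end{prop}

\begin{proof}
Given $\sum_i\ket{\omega_i}r_i$, let $t\colon 1\to n$ be the test with
components $r_i$, and give the sum the value
$[\omega_1,\ldots,\omega_n]\after t$. For a map
$u=[u^1,\ldots,u^n]\colon n\to m$, equation~\eqref{eq:mean} yields
\begin{equation}\label{eq:matrix}
(u\after t)_j=t\ex{u^1_j,\ldots,u^n_j}=\bigovee_i\, u^i_j\cdot r_i.
\end{equation}
Taking coprojections for the $u^i$ shows that the value is unchanged
by reordering terms, merging equal states, or inserting terms with
coefficient $0$. So it is well defined on $\Dst_M(\Stat(X))$. For
general $u$ and $w\colon m\to X$, equation~\eqref{eq:matrix} turns
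$w\after(u\after t)=[w\after u^1,\ldots,w\after u^n]\after t$ into the
multiplication law of an algebra. The unit law is the case $n=1$.

The map $f\after(-)$ is affine because it distributes over cotuples.
For a predicate $p$, equation~\eqref{eq:mean} gives
$p\after[\omega_1,\ldots,\omega_n]\after t
 =\bigovee_i(\omega_i\models p)\cdot r_i$.
The map $(\omega\models -)=\omega^*$ is a map of effect modules by
Theorem~\ref{thm:main}, and the last claim is associativity of
composition.
\end{proof}

Currying validity in its two arguments now gives the natural maps
\[
\Pred(X)\to\Conv_M(\Stat(X),M),\qquad
\Stat(X)\to\EMod_M(\Pred(X),M)
\]
that fill the triangle. The adjunction between $\Conv_M$ and
$(\EMod_M)^{\mathrm{op}}$ on top of the triangle does not involve
$\B$. It is the usual swapping of arguments, compare~\cite{J10}. With
pointwise structure on homsets, an affine map $K\to\EMod_M(E,M)$ and a
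module map $E\to\Conv_M(K,M)$ both amount to a function
$K\times E\to M$ that is affine in $K$ and a module map in $E$.

\section{Side-effect-free tests and the centre}\label{sec:sef}

Let $A$ be a unital $C^*$-algebra. Its \emph{effects} are the elements
$0\leq a\leq 1$; they span $A$ linearly. In the opposite of the
category of $C^*$-algebras and positive unital maps, an $n$-test on
$A$ amounts to effects $\vec e=(e_1,\ldots,e_n)$ with $\sum_i e_i=1$.
Its L\"uders instrument is
\[
\instr_{\vec e}\colon A^n\to A,\qquad
\instr_{\vec e}(a_1,\ldots,a_n)=\textstyle\sum_i\sqrt{e_i}\,a_i\sqrt{e_i}.
\]
A positive unital map $f\colon A^n\to A$ is \emph{side-effect-free} if
$f(a,\ldots,a)=a$ for all $a$, and a test is called so if its
instrument is. Such an $f$ is a \emph{coalgebra} of the copower
comonad $n\cdot(-)$, on the opposite category, if in addition
\begin{equation}\label{eq:coalg}
f\big(f(a_{11},\ldots,a_{1n}),\ldots,f(a_{n1},\ldots,a_{nn})\big)
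 =f(a_{11},\ldots,a_{nn})
\end{equation}
for all $a_{ij}\in A$. A test is \emph{central} if each $e_i$ lies in
the centre of $A$, and \emph{von Neumann} if $e_ie_j=\delta_{ij}e_i$
for all $i,j$.

\begin{lem}\label{lem:central}
Let $g\colon A\to A$ be linear, with $0\leq g(b)\leq b$ for all
$b\geq 0$, and put $e=g(1)$. Then $g(a)=ea=ae$ for all $a\in A$.
\end{lem}

\begin{proof}
By linearity we may assume that $a$ is an effect. Put $d=g(a)-ea$. For
$N\geq 1$ and $0\leq k\leq N$ let
\[
b_k=\tbinom Nk a^k(1-a)^{N-k}\geq 0,\qquad x_k=\tfrac kN-a.
\]
The total mass, mean and variance of the binomial distribution are
polynomial identities in $a$:
\[
\sum_k b_k=1,\qquad \sum_k\tfrac kN\,b_k=a,\qquad
\sum_k x_kb_kx_k=\tfrac1N\,a(1-a).
\]
The first two give $\sum_k g(b_k)=e$ and $\sum_k g(b_k)x_k=d$, and
hence $\sum_k x_k g(b_k)=d^*$. Using $0\leq g(b_k)\leq b_k$ and
$e\leq 1$ we obtain
\begin{align*}
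0&\leq\sum_k(x_k-d)^*\,g(b_k)\,(x_k-d)\\
 &=\sum_k x_k\,g(b_k)\,x_k-2d^*d+d^*ed
 \;\leq\;\tfrac1N\,a(1-a)-d^*d.
\end{align*}
So $\|d\|^2\leq 1/N$ for all $N$, and $d=0$. Finally, $ea=g(a)$ is
self-adjoint, so $ea=ae$.
\end{proof}

The coalgebraic part of the next result is the form that~\cite{J}
gives to an idea of Coecke and Pavlovi\'c~\cite{CP}.

\begin{theorem}[Jacobs]\label{thm:sef}
For $n\geq 1$, the assignment $\vec e\mapsto f_{\vec e}$, where
$f_{\vec e}(a_1,\ldots,a_n)=\sum_i e_ia_i$, is a bijection from
central $n$-tests to side-effect-free positive unital maps $A^n\to A$.
It restricts to a bijection from central von Neumann $n$-tests to
coalgebras. A test $\vec e$ is side-effect-free if and only if it is
central, and then $\instr_{\vec e}=f_{\vec e}$.
\end{theorem}

\begin{proof}
If $\vec e$ is central, then so is each $\sqrt{e_i}$, as a limit of
polynomials in $e_i$. Hence $f_{\vec e}=\instr_{\vec e}$, and this map
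is positive, unital and side-effect-free. It determines
$e_i=f_{\vec e}(0,\ldots,1,\ldots,0)$.

Conversely, let $f$ be side-effect-free. The maps
$g_i(a)=f(0,\ldots,a,\ldots,0)$ are positive and add up to the
identity, so Lemma~\ref{lem:central} applies to each of them. Thus the
$g_i(1)$ form a central test, which is sent to $f$. If
$f=\instr_{\vec e}$, then $g_i(1)=e_i$, so $\vec e$ is central.

For $f=f_{\vec e}$, equation~\eqref{eq:coalg} reads
$\sum_{i,j}e_ie_ja_{ij}=\sum_i e_ia_{ii}$. By comparing coefficients,
this holds for all $a_{ij}$ precisely when $e_ie_j=\delta_{ij}e_i$.
\end{proof}

We also recover the two commutativity criteria of \cite[8.7
and~9.7]{J}. The second is proved there with the
Fuglede--Putnam--Rosenblum theorem, after Gudder and Nagy~\cite{GN},
whose argument applies to each pair of effects separately. For the
statement about the whole algebra that theorem is not needed.

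\begin{cor}
The following are equivalent: \textup{(1)}~$A$ is commutative;
\textup{(2)}~all tests on $A$ are side-effect-free;
\textup{(3)}~$\sqrt e\,a\sqrt e=\sqrt a\,e\sqrt a$ for all effects
$e,a$.
\end{cor}

\begin{proof}
Since effects span $A$, conditions (1) and (2) are equivalent by
Theorem~\ref{thm:sef}. Clearly (1) implies (3). Under~(3), for all
effects $e,a$,
\[
\instr_{(e,1-e)}(a,a)=\sqrt a\,e\sqrt a+\sqrt a\,(1-e)\sqrt a=a.
\]
By linearity the test $(e,1-e)$ is side-effect-free. So each effect
$e$ is central, which gives~(1).
\end{proof}

\section{Conclusions}

The effect module structure on predicates comes from additivity of the
mean. Each effectus axiom has one task in the proof: joint monicity
makes the sum single-valued, pullback~(E) gives associativity, and
pullback~(K) gives the zero-one law. In the $C^*$-algebraic model, the
absence of side-effects forces centrality because every effect is the
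mean along tests of arbitrarily small variance.

\end{document}
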